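\documentclass[aps,prd,nofootinbib,eqsecnum,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Lorentz Covariant Super Yang-Mills in $27+3$:\\ Plane Waves, the Electric 11-Brane and Worldvolume Multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rios, Marrani and Chester have proposed that super Yang-Mills theory in $11+3$, and with it M-theory, lives on the electric 11-brane of an exceptional theory in $27+3$. Their argument compares signatures and superalgebras, and the underlying field theories are not Lorentz covariant. We study covariant field equations in $D=(8n+3)+3$, given by flatness along pure spinors in tensorial superspace. We prove that every plane wave with nonzero momentum carries electric brane charge. We then construct real waves from an arbitrary Majorana-Weyl spinor. For a generic spinor they exhaust the nearby mass shell and have exactly $2^{4n+3}$ polarizations, which form the spinor of the Magic Star algebra. After complexification, the nonlinear $11+3$ equations are a consistent truncation of those in $27+3$, supported by the 11-brane charge alone. Finally, every half-BPS charge of the M-theory superalgebra is carried by a real wave in $27+3$, on which the broken supercharges act as the sixteen transverse gamma matrices.

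\emph{Keywords:} Super Yang-Mills, Pure Spinors, Exceptional Periodicity, 11-brane, M-theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Super Yang-Mills (SYM) theory was taken beyond ten dimensions by Nishino and Sezgin, in $D=s+t=10+2$ \cite{NS}. Sezgin extended it to the signature $11+3$ advocated by Bars \cite{Sezgin,Bars}, and Nishino to $(9+k)+(1+k)$ for all $k$ \cite{Nishino}. These models use $k$ mutually orthogonal null vectors, which break Lorentz symmetry; in the variant \cite{Nishino2} the breaking is spontaneous. Rudychev, Sezgin and Sundell asked which field theories realize the covariant superalgebras \cite{RSS}.

Guided by Exceptional Periodicity \cite{EP}, Rios, Marrani and Chester passed to $(8n+3)+3$ \cite{EYM}. At level $n=3$ they proposed that the electric 11-brane supports SYM in $11+3$ and, after reduction, M-theory \cite{RMC}. The proposal was developed in \cite{Monstrous} and extended to all levels in \cite{Banerjee}, still as a conjecture. One difficulty is that Nishino's construction needs $4n-2$ independent orthogonal null vectors, while these signatures have only three real ones. We know of no real propagating solution in the literature for $n\geq2$.

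In this work we use covariant equations, which need no null vectors, and prove four results. In $27+3$ they read as follows.
\begin{itemize}
\item No plane wave of nonzero momentum exists without 11-brane charge (Theorem \ref{nogo}).
\item Every nonzero Majorana-Weyl (MW) spinor gives real waves. Generically there are exactly $\mathbf{16384}\oplus\mathbf{16384}'$ of them, and the mass shell has no other points nearby (Theorem \ref{waves}).
\item The complexified nonlinear $11+3$ theory is a consistent truncation, carried by the 11-brane charge (Theorem \ref{trunc}).
\item Real bulk waves carry all half-BPS charges of the M-theory superalgebra (Theorem \ref{M}).
\end{itemize}

The equations are the direct extension of the ten-dimensional constraint of Witten and Howe \cite{Witten,Howe}. They belong to the general framework of \cite{GKR,CJPS}, which attaches a multiplet to a highest weight orbit; twelve-dimensional pure spinors appear in \cite{BN}. Tensorial momenta bilinear in a spinor are familiar from superparticles and BPS preons \cite{BL,preons}. Our contribution is the solution theory summarized above.

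\section{Covariant $(1,0)$ SYM in $27+3$ and the Electric 11-Brane}

In $D=2m$ dimensions the $(1,0)$ superalgebra is
\begin{equation}
\{Q_\alpha,Q_\beta\}=\sum_{0\leq j\leq m/4}\big(\gamma^{\mu_1\dots\mu_{m-4j}}\big)_{\alpha\beta}\,Z_{\mu_1\dots\mu_{m-4j}} .
\end{equation}
Following \cite{RMC}, we call the term $j=0$ magnetic and the term $j=1$ electric. Level $n$ has $m=4n+3$. In $27+3$ the terms $j=0,1,2,3$ are the 15-, 11-, 7- and 3-brane charges.

Let $V=\C^{2m}$ act on the Dirac spinors $\Delta=S\oplus S'$, with $x^2=x\cdot x$. The chirality operator $\gamma_*$ is $+1$ on $S$. A spinor $\lambda\in S$ is \emph{pure} if its annihilator $L_\lambda\subset V$ has dimension $m$. Let $Y\subset S$ be the cone of pure spinors. We use two standard facts \cite{Chevalley}.

\begin{itemize}
\item[(F1)] The quadratic forms on $S$ split as $\bigoplus_{j\geq0}I_j$, where $I_j$ consists of the forms $\bar\lambda z\lambda$ with $z\in\wedge^{m-4j}V$. Those vanishing on $Y$ make up $I=\bigoplus_{j\geq1}I_j$. The summands $I_j\simeq\wedge^{m-4j}V$, $j\ge1$, are irreducible and inequivalent.

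\item[(F2)] Let $E$ be a totally null plane with basis $e_1,\dots,e_p$, where $p=m-4i$ and $i\geq1$. Then $S_E=\{\lambda\in S:E\lambda=0\}$ is a semispinor module of $E^\perp/E$, of dimension $2^{4i-1}$. On $S_E$ the quadrics in $I_j$ vanish for $j>i$, and $z\in I_i$ restricts to $z(E)N_E$. Here $z(E)=z(e_1,\dots,e_p)$, and $N_E$ is the nondegenerate invariant quadratic form on $S_E$.
\end{itemize}
To check (F2), write $\lambda=e_1\cdots e_p\mu$. The product $e_p\cdots e_1\,z\,e_1\cdots e_p$ vanishes if $\deg z<p$, and is a nonzero constant times $z(E)\,e_1\cdots e_p$ if $\deg z=p$. By irreducibility, a $p$-form with $z(E)=0$ for all null $E$ is zero.

Choose a basis $\Gamma^a_{\alpha\beta}$ of $I$. Our superspace has coordinates $(y^a,\theta^\alpha)$, so there is one bosonic coordinate for each non-magnetic charge. Put $\cD_\alpha=\partial_\alpha-\mathrm{i}\Gamma^a_{\alpha\beta}\theta^\beta\partial_a$ and $\nabla_\alpha=\cD_\alpha+A_\alpha$. The field equations are
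\begin{equation}
(\lambda^\alpha\nabla_\alpha)^2=0\qquad\text{for all }\lambda\in Y. \label{SYM}
\end{equation}
By (F1) they are equivalent to $\{\nabla_\alpha,\nabla_\beta\}=-2\mathrm{i}\Gamma^a_{\alpha\beta}\nabla_a$, which also defines the bosonic connection. They are gauge invariant, supersymmetric and Lorentz covariant, and they are real whenever MW spinors exist. For $m=5$ they are the equations of SYM in $9+1$ \cite{Witten,Howe}.

A plane wave of the linearized theory has the form $e^{\mathrm{i}q_ay^a}A_\alpha(\theta)$. Its momentum, or charge matrix, is the quadric $q=q_a\Gamma^a\in I$. Let $\cG$ be the Grassmann algebra of the $\theta$'s, and set
\begin{equation}
\cD(\lambda)=\lambda^\alpha(\partial_\alpha+q_{\alpha\beta}\theta^\beta),\qquad
Q(\lambda)=\mathrm{i}\lambda^\alpha(\partial_\alpha-q_{\alpha\beta}\theta^\beta).
\end{equation}
Both operators square to $q(\lambda)$, and every $Q$ anticommutes with every $\cD$. The waves modulo gauge transformations form
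\begin{equation}
H(q)=\frac{\{A\in\Hom(S,\cG):\ \cD(\lambda)A(\lambda)=0\text{ on }Y\}}{\{A(\lambda)=\cD(\lambda)\Lambda:\ \Lambda\in\cG\}} .
\end{equation}
This is a $\mathbb{Z}_2$-graded module over the Clifford algebra of the $Q$'s. For $q\neq0$ the denominator has dimension $\dim\cG$, so $\dim H(q)$ is upper semicontinuous. It is invariant under $Spin(V)$ and, by rescaling $\theta$, under $q\mapsto cq$. The \emph{mass shell} is the set of $q\neq0$ with $H(q)\neq0$.

\begin{theorem}\label{nogo}
In every even dimension, each momentum on the mass shell has a nonzero electric component.
\end{theorem}

The proof restricts the wave to rational curves of null planes and applies the following degree bound.

\begin{lemma}\label{curve}
Let $W$ be an $SL_2$-module with an invariant nondegenerate quadratic form. Let $b\geq1$ be its largest weight, and $r$ the dimension of the weight space $W_b$. Let $M$ be a finite-dimensional Clifford module of $W$, and identify $\mathbb{P}^1$ with the orbit of $W_b$. If a nonzero section of $M\otimes\cO(a)$ is annihilated at each point $gW_b$ by the subspace $gW_b$, then $a\geq rb/2$.
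\end{lemma}

\begin{proof}
The algebra $\mathfrak{sl}_2$ acts on $M$ through $\wedge^2W$. The annihilated subspaces therefore form a homogeneous bundle, with fiber $M'=\{u\in M:W_bu=0\}$.

This fiber is a Clifford module of $W'=W_b^\perp/W_b$. The raising generator acts on $M'$ by the spin lift of its action on $W'$, since its remaining terms contain a factor from $W_b$. The Cartan generator acts by its spin lift plus $rb/2$, which is half its trace on $W_b$.

Passing from $W$ to $W'$ removes both ends of each longest weight string. All strings stay symmetric about zero, so the two generators extend to a unique $\mathfrak{sl}_2$-triple on $W'$. By uniqueness this triple lies in $\mathfrak{so}(W')$. Thus $M'$ is the restriction of an $SL_2$-module, twisted by the character of weight $rb/2$. An $SL_2$-module induces a trivial bundle, and weight $k$ induces $\cO(-k)$. The bundle is therefore a sum of copies of $\cO(-rb/2)$.
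\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
The on-shell momenta with no electric component form a closed invariant subset of $\mathbb{P}(\bigoplus_{j\geq2}I_j)$. If it is nonempty, Borel's fixed point theorem places a highest weight vector of some $I_j$ in it. So it suffices to prove $H(q)=0$ when $q\in I_j$, $j\geq2$, is the volume element of a totally null plane $\Omega$ of dimension $m-4j$.

Such a $q$ has rank $2^{4j-1}$. For any totally null $\Omega^*$ dual to $\Omega$, put $V_0=(\Omega\oplus\Omega^*)^\perp\simeq\C^{8j}$. On $W=S_{\Omega^*}$ the form $q$ is nondegenerate and $Spin(V_0)$-invariant.

Let $A$ be a wave, and write $B(\lambda)=\cD(\lambda)A(\lambda)=\sum_{i\geq1}B_i$ with $B_i\in I_i\otimes\cG$. Applying $\cD(\lambda)$ gives $\cD(\lambda)B(\lambda)=q(\lambda)A(\lambda)$. We remove the $B_i$ in increasing order of $i$. Once the earlier ones vanish, (F2) gives, for every null $E$ of dimension $m-4i$,
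\begin{equation}
N_E(\lambda)\,\cD(\lambda)B_i(E)=q(\lambda)A(\lambda),\qquad\lambda\in S_E. \label{key}
\end{equation}
In particular, if $q$ vanishes on $S_E$, then $\cD(S_E)$ annihilates $B_i(E)$.

\emph{The case $i<j$.} Here $q$ vanishes on every $S_E$. For generic $E$ we can choose $\Omega^*\subset E$. Then $E=\Omega^*\oplus E_0$, where $E_0\subset V_0$ has dimension $2b=4(j-i)$. Let $SL_2\subset Spin(V_0)$ act on $V_0$ by $2b$ doublets plus singlets, with $E_0$ spanned by the highest vectors of the doublets. The largest weight in $W$ is $b$, and $W_b=S_E$ has dimension $r\geq8$. Along the orbit of $E$, $B_i(E)$ is a section of $\cG\otimes\cO(2b)$. Since $2b<rb/2$, Lemma \ref{curve} gives $B_i(E)=0$. Hence $B_i=0$.

\emph{The case $i=j$.} We claim that $B_j=q\Lambda$ for some $\Lambda\in\cG$. This is automatic if $m=4j$. Otherwise consider the null planes with $q(E)=0$. They form a hyperplane section of the isotropic Grassmannian. This section is reduced and irreducible, because for $\dim E\leq m-2$ the hyperplane class generates the Picard group. It is thus enough to show $B_j(E)=0$ at its generic point.

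There $E\cap\Omega=0$, and $E\cap\Omega^\perp$ is a line $\C e$. Write $E=E_1\oplus\C e$. The line $\Omega\cap E^\perp$ is null and nonzero in $E^\perp/E$, so some null vector of $E^\perp$ pairs nontrivially with it. Adjoining that vector to $E_1$ gives an $\Omega^*$ with $e\in V_0$.

Let $SL_2$ act on $V_0$ by one triplet plus singlets, with highest vector $e$. Now $b=1$, $W_b\subset S_E$ and $r=2^{4j-2}\geq64$. The orbit of $E$ is a conic inside the hyperplane section, so $a=2<rb/2$. Lemma \ref{curve} proves the claim. After a gauge transformation, $B_j=0$.

\emph{The case $i>j$.} The form $q$ is nonzero on $S_E$ for $E\subset\Omega^*$, hence for generic $E$. It has smaller rank than the irreducible quadric $N_E$, so $N_E$ does not divide it. By (\ref{key}), $N_E$ divides the components of $A|_{S_E}$. These are linear, so they vanish. Then $B$ vanishes on $S_E$, and $B_i=0$.

We are left with $B=0$. Then $qA=\cD B=0$, and so $A=0$.
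\end{proof}

Theorem \ref{nogo} has the following consequences.
\begin{itemize}
\item In $27+3$ the 3-brane and 7-brane charges cannot support a wave without the 11-brane charge.
\item The same obstruction holds in ordinary superspace with arbitrary constant background tensors. Suppose $\{Q,Q\}=T^\mu P_\mu$, where the matrices $T^\mu$ contain only gamma matrices of rank at most $m-8$. A linearized solution of $F_{\alpha\beta}=0$ with momentum $k$ is a wave with $q=k_\mu T^\mu$. Its spinor potential is therefore pure gauge whenever $q\neq0$.
\item In particular, such a model cannot close on the lowest rank generator once $D>14$, as Sezgin concluded tentatively from a specific ansatz \cite{Sezgin}. Nishino's models \cite{Nishino} escape because they close on the electric charge.
\end{itemize}

\section{Exceptional Periodicity and Spinors as Plane Waves}

Let $m\geq7$. A spinor $\eta\in S'^*$ defines a linear map $v=v_\eta:S\to V$ and a quadric by
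\begin{equation}
x\cdot v(\lambda)=\eta(x\lambda)\quad(x\in V),\qquad q_\eta(\lambda)=v(\lambda)\cdot v(\lambda). \label{v}
\end{equation}
In components, $v^\mu=\bar\eta\gamma^\mu\lambda$. If $\lambda$ is pure, (\ref{v}) shows that $v(\lambda)\in L_\lambda^\perp=L_\lambda$. Hence
\begin{equation}
v(\lambda)\lambda=0,\qquad q_\eta(\lambda)=0\qquad(\lambda\in Y), \label{pure}
\end{equation}
so $q_\eta\in I$. To find its charges, expand $\eta\bar\eta$ in forms and use $\gamma^\mu\gamma_{(p)}\gamma_\mu=(-1)^p\,2(m-p)\gamma_{(p)}$. Up to nonzero constants,
\begin{equation}
Z_{\mu_1\dots\mu_p}=(m-p)\,\bar\eta\gamma_{\mu_1\dots\mu_p}\eta . \label{charges}
\end{equation}

Let $U$ be the rank $m$ bundle on $\mathbb{P}Y$ with fiber $L_\lambda$. Then $v_\eta$ is a section of $U(1)$. We call $\eta$ \emph{regular} if $v_\eta:S\to V$ is onto and the zero locus of this section has codimension $m$ (or is empty).

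A generic $\eta$, real or complex, is regular. The first condition fails only when a null vector annihilates $\eta$, and such spinors form a set of dimension at most $2m-2+2^{m-2}<2^{m-1}$. The second is generic because the $v_\eta$ generate $U(1)$: evaluation at $\lambda$ is dual to the injection $V/L_\lambda\to S'$, $x\mapsto x\lambda$.

\begin{theorem}\label{waves}
Let $m\geq7$.
\begin{itemize}
\item[(a)] Every nonzero $q_\eta$ lies on the mass shell.
\item[(b)] If $\eta$ is regular, then $H(q_\eta)\simeq\Delta^*$, of dimension exactly $2^m$.
\item[(c)] If $\eta$ is regular, every on-shell momentum close to $q_\eta$ has the form $q_{\eta'}$. Thus the $q_\eta$ are dense in an irreducible component of the mass shell.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a)]
Write $v(\lambda)=\lambda^\alpha v_\alpha$, so that $\{v_\alpha,v_\beta\}=2q_{\alpha\beta}$. For $\varepsilon\in\Delta^*$ and $\psi\in\Delta$ define
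\begin{equation}
\Phi_\varepsilon(\psi)=\sum_{k\geq0}\frac1{k!}\,\theta^{\alpha_1}\cdots\theta^{\alpha_k}\,\varepsilon(v_{\alpha_k}\cdots v_{\alpha_1}\psi).
\end{equation}
The Clifford identity $v_{[\alpha_k\dots\alpha_1]}v_\alpha=v_{[\alpha_k\dots\alpha_1\alpha]}+k\,v_{[\alpha_k\dots\alpha_2}q_{\alpha_1]\alpha}$ gives $\cD(\lambda)\Phi_\varepsilon(\psi)=\Phi_\varepsilon(v(\lambda)\psi)$. By (\ref{pure}),
\begin{equation}
A(\lambda)=\Phi_\varepsilon(\lambda) \label{wave}
\end{equation}
is a wave. The same identity with $v_\alpha$ on the left shows that $Q(\lambda)$ acts on these waves by $\varepsilon\mapsto\varepsilon\circ\mathrm{i}v(\lambda)\gamma_*$.

Suppose that $A(\lambda)=\cD(\lambda)\Lambda$, and take $\kappa\in K=\ker v$. Then $0=\cD(\kappa)A(\lambda)=-\cD(\lambda)A(\kappa)$ for all $\lambda$. Choosing $q(\lambda)\neq0$ gives $A(\kappa)=0$. So $\varepsilon$ vanishes on the subspace generated from $K$ by the $v_\alpha$. Since $\dim S>2m$, we have $K\neq0$, and some wave (\ref{wave}) is not pure gauge. If $v$ is onto, this subspace is all of $\Delta$, so $\Delta^*$ injects into $H(q_\eta)$.
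\end{proof}

For (b) and (c) we need an upper bound. For pure $\lambda$, let $F_k(\lambda)\subset\Delta$ be spanned by the products of at most $k$ vectors acting on $\lambda$, with $F_{-1}=0$. Put
\begin{equation}
\cA_r=\{a\in\Hom(S,\Delta):\ v(\lambda)a(\lambda)\in F_{r-1}(\lambda)\ \text{for all }\lambda\in Y\}.
\end{equation}

\begin{lemma}\label{count}
Let $\eta$ be regular and $r\in\{0,1,2\}$. The elements of $\cA_r$ are exactly the maps $a(\lambda)=v(\lambda)\xi+\omega\lambda$, with $\xi\in\Delta$ and $\omega\in\bigoplus_{k\leq r}\wedge^kV$. Both $\xi$ and $\omega$ are determined by $a$.
\end{lemma}

\begin{proof}
These maps lie in $\cA_r$ by (\ref{pure}). If one of them vanishes, then $\omega$ has rank at most $2m$ on $S$. The elements of $\C\oplus V\oplus\wedge^2V$ with this property form a closed invariant cone. If nonzero, it would contain a highest weight vector $1$, $e_1$ or $e_1e_2$. These have ranks $2^{m-1}$, $2^{m-2}$ and $2^{m-3}$, all larger than $2m$. Hence $\omega=0$, and then $\xi=0$. It remains to prove
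\begin{equation}
\dim\cA_r\leq2^m+\sum_{k\leq r}\binom{2m}{k}. \label{bound}
\end{equation}

The $F_k$ are subbundles of $\Delta\otimes\cO$ with $F_k/F_{k-1}=\wedge^kU^*(-1)$. On these quotients, Clifford multiplication by $v$ is twice the contraction $\iota_v$. If $a\in\cA_r$ takes values in $F_k$, its leading term is a section of $\wedge^kU^*$. For $k>r$ this section lies in $\mathcal{K}_k=\ker(\iota_v|\wedge^kU^*)$. By Borel-Weil, $h^0(\wedge^kU^*)=\binom{2m}{k}$ for $k\leq2$. So (\ref{bound}) follows from $\sum_{k\geq1}h^0(\mathcal{K}_k)\leq2^m$.

Since $\eta$ is regular, the Koszul complex of $v$ gives resolutions
\begin{equation}
\cdots\to\wedge^{k+2}U^*(-2)\to\wedge^{k+1}U^*(-1)\to\mathcal{K}_k\to0\qquad(k\geq1). \label{koszul}
\end{equation}
Therefore $h^0(\mathcal{K}_k)\leq\sum_{i\geq1}h^{i-1}(\wedge^{k+i}U^*(-i))$.

We evaluate these terms by Bott's theorem \cite{Bott}. The highest weight of $\wedge^lU^*(-i)$ plus the Weyl vector has entries $c-i/2$, where $c$ runs through $\{0,\dots,m\}\setminus\{m-l\}$. All cohomology vanishes if two entries sum to zero. Otherwise it occurs in a single degree, equal to the number of pairs with negative sum.
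\begin{itemize}
\item For $3\leq i\leq m$, at least one of the disjoint pairs $\{0,i\}$, $\{1,i-1\}$ of values of $c$ is present. There is no cohomology.
\item For $i=2$ we need $m-l\in\{0,2\}$. The case $l=m$ is the trivial bundle, and $l=m-2$ gives $H^1=\C$.
\item For $i=1$ we need $m-l\in\{0,1\}$. In both cases $H^0$ is a semispinor module, of dimension $2^{m-1}$.
\end{itemize}
Only $k=m-1,m-2,m-4$ can contribute. We have $h^0(\mathcal{K}_{m-1})=2^{m-1}$ and $h^0(\mathcal{K}_{m-4})\leq1$. For $k=m-2$, (\ref{koszul}) reads $0\to\cO\to U(1)\to\mathcal{K}_{m-2}\to0$, so $h^0(\mathcal{K}_{m-2})=2^{m-1}-1$. The total is at most $2^m$.
\end{proof}

\begin{proof}[Proof of (b)]
Choose a complement to $K$ in $S$, and let $\kappa(\lambda)$ be the $K$-component of $\lambda$. The Clifford algebra of $q_\eta$ is $\mathrm{End}(\Delta)\otimes\wedge K$. Hence $\cG=\Delta\otimes R$ for a $\wedge K$-module $R$, and
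\begin{equation}
\cD(\lambda)=v(\lambda)\otimes1+\gamma_*\otimes\kappa(\lambda).
\end{equation}
Let $R_i\subset R$ be the subspace killed by all products of $i$ elements of $K$, with $R_0=0$.

Suppose that a wave takes values in $\Delta\otimes R_i$. Modulo $R_{i-1}$ its components lie in $\cA_0$. By Lemma \ref{count}, a gauge transformation brings it to the form $\lambda\otimes u+a(\lambda)$, with $u\in R_i$ and $a$ valued in $\Delta\otimes R_{i-1}$. If $i\geq2$, the wave equation gives
\begin{equation}
v(\lambda)a(\lambda)+\lambda\otimes\kappa(\lambda)u\equiv0\pmod{R_{i-2}}\qquad(\lambda\in Y).
\end{equation}
The components of $a$ modulo $R_{i-2}$ thus lie in $\cA_1$. For each of them, Lemma \ref{count} gives $v(\lambda)a(\lambda)=2(x\cdot v(\lambda))\lambda$ on $Y$, for some $x\in V$. So $\kappa(\lambda)u$ modulo $R_{i-2}$ is a linear function of $v(\lambda)$ on $Y$, and hence on its span $S$. It therefore vanishes on $K$, which means $u\in R_{i-1}$.

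Descending to $i=1$, every wave is gauge equivalent to $\lambda\otimes u$ with $u\in R_1$. The space $\Delta\otimes R_1$ consists of the functions of the $2m$ odd coordinates on $S/K$, so $\dim R_1=2^m$. The waves (\ref{wave}) therefore exhaust $H(q_\eta)$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $q'$ be on shell and close to $q_\eta$. By semicontinuity, $\mathrm{rank}\,q'\geq2m$ and $\dim H(q')\leq2^m$. A nonzero graded Clifford module of a form of rank at least $2m+1$ has dimension at least $2^{m+1}$. So $q'$ has rank $2m$, and $q'=v'\cdot v'$ for some $v':S\to V$ close to $v$.

All composition factors of $\cG$ are now copies of $\Delta$, with $\cD=v'$. If every $a\in\Hom(S,\Delta)$ with $v'a=0$ on $Y$ had the form $v'\xi$, any wave could be gauged away factor by factor. The space of such $a$ thus has dimension at least $2^m+1=\dim\cA_0$, and so it tends to $\cA_0$ as $v'\to v$. It contains an element close to the inclusion $S\subset\Delta$. Taking its $S$-component, we obtain a point close to $(v,1)$ on
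\begin{equation}
X=\{(v',a')\in\Hom(S,V)\times\mathrm{End}(S):\ v'(\lambda)a'(\lambda)=0\text{ on }Y\}.
\end{equation}

A Zariski tangent vector $(w,a)$ at $(v,1)$ satisfies $v(\lambda)a(\lambda)+w(\lambda)\lambda=0$ on $Y$. Hence $a\in\cA_2$, and $a(\lambda)=v(\lambda)\xi+\omega\lambda$ with $\xi\in S'$ and $\omega\in\C\oplus\wedge^2V$. Substituting back shows that $w-[\omega,v]$ is a section of $U(1)$. Since $h^0(U(1))=2^{m-1}$, it equals $v_\zeta$ for some $\zeta\in S'^*$.

Now consider the map to $X$ given by
\begin{equation}
(\eta',g,\xi)\longmapsto(v',\,g+v'\xi),\qquad v'=g\,v_{\eta'}g^{-1},\quad g\in\C^*Spin(V),\quad\xi\in S'.
\end{equation}
We have shown that its differential at $(\eta,1,0)$ is onto the Zariski tangent space. As its source is smooth, its image contains a neighborhood of $(v,1)$. Therefore $q'=q_{\eta'}$.
\end{proof}

At level $n$, the polarization space in (b) has dimension $2^{4n+3}$. It is the spinor part of the Magic Star algebra $\mathfrak{e}^{(n)}_{8(-24)}$, which was identified with a brane cohomology in \cite{RMC}. Here it is the complete space of solutions of a field equation at a given momentum.

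We now take $\eta\neq0$ real in signature $(8n+3)+3$. The image of $v$ is $E^\perp$, where $E$ is the annihilator of $\eta$. This is a real totally null plane, of dimension $k\leq3$. Thus $q_\eta$ has the signature $(8n+3-k,\,3-k)$ of $E^\perp/E$. It is never zero, so \emph{every nonzero MW spinor gives real waves}. For an abelian gauge group these are exact solutions of (\ref{SYM}).

The positivity condition $\{Q,Q\}\geq0$ holds exactly when $k=3$. Then $\eta$ amounts to a real semispinor $\xi$ of the transverse $Spin(8n)$, and (\ref{charges}) becomes
\begin{equation}
Z_{(p)}\propto(m-p)\,e_1\wedge e_2\wedge e_3\wedge(\xi\gamma_{(p-3)}\xi), \label{pos}
\end{equation}
where the $e_i$ span $E$. In $27+3$ these waves break 24 of the 16384 supersymmetries. Their irreducible multiplets are the $\mathbf{2048}\oplus\mathbf{2048}'$ of $Spin(24)$.

\begin{corollary}
In $27+3$, let $P\subset\{3,7,11\}$. There is a nonzero complex on-shell momentum whose charges have ranks in $P$ if and only if $11\in P$. There is a real one with $\{Q,Q\}\geq0$ if and only if $P\supset\{3,11\}$.
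\end{corollary}

\begin{proof}
The 11-brane is necessary by Theorem \ref{nogo}. Over $\C$ it is sufficient: apply Theorem \ref{trunc} below to a wave (\ref{wave}) in $11+3$.

Averaging a nonzero $q\geq0$ over $Spin(27)\times Spin(3)$ gives a nonzero invariant. Neither $\wedge^7V$ nor $\wedge^{11}V$ contains one, so positivity requires the 3-brane.

By (\ref{pos}), it remains to find a real $\xi\neq0$ with $\xi\gamma_{(4)}\xi=0$. Take twelve generators $C$ of the binary Golay code, one of them the all-ones word. The matrices $\gamma_C=\prod_{A\in C}\gamma_A$ are commuting real symmetric involutions on $\mathbb{R}^{4096}$, and their nontrivial products are traceless. Each joint eigenspace is therefore a line. Let $\xi$ span one of the required chirality. The code is self-dual and has no word of weight four, so every 4-set $T$ meets some generator in an odd number of points. Then $\gamma_T$ anticommutes with that $\gamma_C$, and $\xi\gamma_T\xi=0$.
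\end{proof}

This Golay spinor is the one from which Duncan built the $\mathcal{N}=1$ vertex operator superalgebra with Conway symmetry \cite{Duncan}.

\section{Worldvolume SYM in $11+3$ and M-Theory Multiplets}

Let $n\geq2$, and split $V=V_w\oplus V_\perp$. The worldvolume $V_w$ has signature $11+3$, and $V_\perp$ is Euclidean of dimension $8n-8$. Denote the worldvolume semispinors by $S_w$ and $S_w'$. A complex structure on $V_\perp$ splits its complexification into totally null planes $\Omega\oplus\bar\Omega$.

\begin{theorem}\label{trunc}
On complexified superspace, and for any gauge algebra, every solution of (\ref{SYM}) in $11+3$ extends to a solution in $(8n+3)+3$. The extension depends on the bosonic coordinates only through the electric ones
\begin{equation}
w^{\mu\nu\rho}=y^{\mu\nu\rho A_1\dots A_{4n-4}}\,\Omega_{A_1\dots A_{4n-4}} . \label{w}
\end{equation}
Conversely, every bulk solution restricts to a worldvolume solution. Restriction undoes extension, and both preserve gauge equivalence.
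\end{theorem}

\begin{proof}
Let $f:S_1\to S_2$ be a linear map between semispinor spaces with $f(Y_1)\subset Y_2$. It pulls quadrics vanishing on $Y_2$ back to quadrics vanishing on $Y_1$. The dual of this pullback is a linear map of the bosonic coordinates. Together with $f$ it defines a homomorphism of superspaces, which relates $\cD(\lambda)$ to $\cD(f\lambda)$. Pulling back connections along it preserves (\ref{SYM}) and gauge equivalence.

Identify $S_w$ with the spinors in $S$ annihilated by $\bar\Omega$, and let $\iota:S_w\to S$ be the inclusion. Choose bases $e_i$ of $\Omega$ and $\bar e_i$ of $\bar\Omega$ with $\{e_i,\bar e_j\}=\delta_{ij}$. Then $\pi=\prod_i\bar e_ie_i$ maps $S$ onto $S_w$, and $\pi\iota=1$. The map $\iota$ preserves purity because it adds $\bar\Omega$ to the annihilator. So does $\pi$, because a null vector sends a pure spinor to a pure spinor or to zero. Extension is the pullback by $\pi$, and restriction is the pullback by $\iota$.

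Finally, let $z\in\wedge^3V_w$. The bulk quadric of $z\wedge\Omega$ factors through $\pi$ and restricts to the worldvolume quadric of $z$. So the bosonic part of $\pi$ is (\ref{w}), up to normalization.
\end{proof}

The same argument, with two real null vectors $e_1,e_2$, extends every solution of SYM in $9+1$ to $11+3$. It gives $Z_{(3)}=P\wedge e_1\wedge e_2$, which is Sezgin's superalgebra \cite{Sezgin}. Composing the two steps yields non-abelian solutions in $27+3$. Since $\Omega$ is complex, these are real solutions only if the complexified gauge algebra is regarded as a real Lie algebra.

For plane waves there is also a real worldvolume reduction. Let $\Sigma^\pm$ be the real semispinors of $V_\perp$, and fix a unit spinor $\chi\in\Sigma^+$. Then
\begin{equation}
S=(S_w\otimes\Sigma^+)\oplus(S_w'\otimes\Sigma^-),\qquad S'=(S_w'\otimes\Sigma^+)\oplus(S_w\otimes\Sigma^-).
\end{equation}
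The 64 real supercharges $Q(\mu\otimes\chi)$, $\mu\in S_w$, obey the $(1,0)$ superalgebra in $11+3$. A $Spin(10,1)$-invariant half of them obeys the M-theory superalgebra \cite{RSS}.

\begin{theorem}\label{M}
Let $\eta_0\in S_w'^*$ and $\eta_1,\dots,\eta_{8n-8}\in S_w^*$ be real and not all zero. There is a real bulk wave, not pure gauge, whose charge matrix on the worldvolume supercharges is
\begin{equation}
Z(\mu)=q_{\eta_0}(\mu)+\sum_{A=1}^{8n-8}\eta_A(\mu)^2 . \label{Z}
\end{equation}
In particular, in $27+3$ every nonzero positive semidefinite charge matrix of the M-theory superalgebra of rank at most 16 is carried by a real wave.
\end{theorem}

\begin{proof}
Take
\begin{equation}
\eta=\eta_0\otimes\langle\chi,\cdot\rangle+\sum_A\eta_A\otimes\langle\gamma_A\chi,\cdot\rangle .
\end{equation}
A worldvolume vector $x$ sends $\mu\otimes\chi$ to $x\mu\otimes\chi$. The $A$-th transverse unit vector sends it to $\mu\otimes\gamma_A\chi$. Since $\langle\gamma_A\chi,\gamma_B\chi\rangle=\delta_{AB}$, we get
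\begin{equation}
v_\eta(\mu\otimes\chi)=\big(v_{\eta_0}(\mu);\ \eta_1(\mu),\dots,\eta_{8n-8}(\mu)\big)\in V_w\oplus V_\perp . \label{vw}
\end{equation}
Its square is (\ref{Z}). The spinor $\eta$ is real and nonzero, so Theorem \ref{waves}(a) applies.

A positive semidefinite form of rank at most 16 on the 32 supercharges is a sum of 16 squares of linear forms. Extending these to $S_w$ and setting $\eta_0=0$ gives the last statement.
\end{proof}

Equation (\ref{vw}) also determines the multiplets.
\begin{itemize}
\item If all $\eta_A$ vanish and $\varepsilon=\varepsilon_0\otimes\langle\chi,\cdot\rangle$, the bulk wave (\ref{wave}) restricts to the $11+3$ wave with data $(\eta_0,\varepsilon_0)$. So every real $11+3$ wave of this form has a real lift.

\item Take $n=3$, $\eta_0=0$ and a half-BPS charge, such as that of a graviton, an M2-brane or an M5-brane. The $\eta_A$ are its sixteen BPS preons \cite{preons}, one for each direction transverse to the 11-brane. The broken supercharges act as the transverse gamma matrices, so the waves (\ref{wave}) fall into copies of the $\mathbf{128}\oplus\mathbf{128}'$ of the transverse $Spin(16)$. Such a purely transverse realization needs $8n-8\geq16$, and hence first appears in $27+3$.

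\item For a graviton, the broken supercharges form the $\mathbf{16}$ of the little group $Spin(9)$, which is the tangent space of $\mathbb{OP}^2=F_4/Spin(9)$. Equation (\ref{vw}) identifies it isometrically with $V_\perp$. The multiplet then branches as $\mathbf{44}\oplus\mathbf{84}\oplus\mathbf{128}$, as in the Cayley plane picture of \cite{Ramond,Sati}. This $Spin(9)$ acts on the worldvolume multiplet; it need not fix the bulk momentum.
\end{itemize}
The proof of Theorem \ref{M} applies unchanged to $10+2\subset26+2$. The superalgebras there are those of $10+1$ and of $26+1$, the signature of bosonic M-theory \cite{HS}.

\section{Conclusion}

The covariant equations (\ref{SYM}) have real propagating solutions at every level of Exceptional Periodicity. We have determined one component of their mass shell and its generic multiplet, and shown that the electric charge is nonzero on every component. In $27+3$ the 11-brane charge is therefore necessary for propagation. By itself it supports the complexified nonlinear $11+3$ theory, and its sixteen transverse directions match the sixteen preons of a half-BPS state of M-theory.

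Several questions remain open. We have not classified the other components of the mass shell, nor constructed an action. For $n\geq2$ our non-abelian solutions require a complex gauge group. Theorem \ref{M} concerns charges and multiplets, and its bulk charge matrices need not be positive. It does not derive the interactions of eleven-dimensional supergravity, so the dynamical part of the M-theory proposal of \cite{RMC} is still a conjecture.

\end{document}
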